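\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{alg}{Algorithm}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\e}{\varepsilon}

\title{A Short Proof that Leaf Stripping Finds the Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Addario-Berry, Brandenberger, Briend, Broutin and Lugosi showed that repeatedly deleting the leaves of a uniform attachment tree produces, with probability at least $1-\e$, a set of size polynomial in $1/\e$ that includes the root. This note gives a short proof of their theorem. The Ulam--Harris embedding and the tree-flipping involution of the original argument are replaced by one observation: conditioning a vertex to be the youngest with a tall subtree does not change the law of its depth.
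\end{abstract}

\maketitle

\section{Introduction}

How well can the first vertex of a randomly grown tree be located from the shape of the tree alone? The question was studied by Haigh \cite{Haigh}, and in the form considered here by Bubeck, Devroye and Lugosi \cite{BDL}.

We work with the \emph{uniform attachment tree}, or random recursive tree, $T_n$. It has vertex set $[n]=\{1,\dots,n\}$ and root $1$, and the parents $\pa(2),\dots,\pa(n)$ are independent, with $\pa(v)$ uniform on $[v-1]$. Thus $T_n$ is uniform among the $(n-1)!$ \emph{increasing trees} on $[n]$, those in which each child has a larger label than its parent. A root-finding algorithm sees $T_n$ without its labels or its root, and must return a \emph{confidence set} that includes vertex $1$ with probability at least $1-\e$.

It was proved in \cite{BDL} that the size of such a set need not grow with $n$, and the best possible size is now known to be $\exp(\Theta(\sqrt{\log(1/\e)}))$ \cite{BDL,AFKLT}. The algorithms in these papers rank vertices by means of subtree sizes. Addario-Berry, Brandenberger, Briend, Broutin and Lugosi \cite{ABBBL} analyzed a more rudimentary procedure, \emph{leaf stripping}. It depends on a positive integer $k$ and on
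\[
m_n=\Big\lceil e\log n-\frac32\log\log(n+1)\Big\rceil,
\]
which is the expected height of $T_n$ up to a bounded error.

\begin{alg}
Given a tree $t$ on $n$ vertices, perform $m_n-k$ rounds, in each of which all current leaves are deleted simultaneously. Output the set $R_k(t)$ of surviving vertices.
\end{alg}

Our aim is a simpler proof of their main result, \cite[Theorem~1]{ABBBL}.

\begin{thm}\label{thm:main}
There are constants $c,\gamma>0$ with the following property. Let $\e\in(0,1)$ and $k=\lceil c\log(2/\e)\rceil$. Then for every $n$ with $m_n>k$, and so for all sufficiently large $n$,
\[
\P\big\{1\in R_k(T_n)\text{ and }|R_k(T_n)|\le\e^{-\gamma}\big\}\ge1-\e .
\]
\end{thm}

The main task is to bound the size. Every survivor has a subtree of height at least $m_n-k$, and we look only at the \emph{youngest} vertex $V$ whose subtree is about that tall. Whether $V=v$ is decided by the vertices that arrive after $v$, at which point the depth of $v$ has already been fixed. So $V$ has the usual depth for its label, about $\log V$. Since the whole tree has height about $m_n$, this forces $\log V=O(k)$, and there are at most $V$ survivors.

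\medskip
\noindent\textbf{Remarks.}
\begin{itemize}
\item The only earlier proof we know of is that of \cite{ABBBL}; our comparisons are with its arXiv version. There $T_n$ is embedded in the Ulam--Harris tree, which is divided into zones. An involution on increasing trees, built from the child-sibling encoding, then shows that if zone $4k$ contains the root of a tall subtree, it contains a deep one with probability at least $1/2$. Lemma~\ref{lem:size} replaces this whole construction. Two ideas are taken from \cite{ABBBL}: a tall subtree at a deep vertex makes $T_n$ atypically high, and the root can be handled by cutting the edge $\{1,2\}$. The only result we quote without proof is the height estimate of Addario-Berry and Ford \cite{AF}, on which the original proof also rests.
\item We get slightly more than is stated. With probability at least $1-\e$, the root survives and every survivor has \emph{label} at most $\e^{-\gamma}$.
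\item For $\e$ close to $1$ we have $\e^{-\gamma}<2$, and the theorem becomes a statement about the event $R_k(T_n)=\{1\}$. This case is not treated separately in \cite{ABBBL}. It is the sole purpose of Lemma~\ref{lem:single}, which can be skipped if one only cares about $\e\le1/2$. That lemma makes the tree low by flattening its oldest part, a device also used by Chen and Ma \cite[Section~2.1]{CM} for large deviations of the height.
\item A separate result, \cite[Theorem~2]{ABBBL}, bounds the size of the output from below by a power of $1/\e$. We do not revisit it.
\end{itemize}

\subsection{Notation}
In a rooted tree $t$, we write $\hgt(v)$ for the depth of a vertex $v$, $\hgt(t)$ for the largest depth, and $t^{v,\downarrow}$ for the tree formed by $v$ and its descendants, rooted at $v$. A leaf is a vertex of degree at most one. (Sparing an isolated vertex would change the output only when ours is empty, so the theorem also holds under that convention.) From now on $n$ and $k$ are positive integers with
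\[
h:=m_n-k\ge1 ;
\]
as $m_1=1$, this implies $n\ge2$.

\section{Preliminaries}

\subsection{Tall vertices}
Call a vertex $v$ of an increasing tree $t$ on $[n]$ \emph{tall} if $\hgt(t^{v,\downarrow})\ge h-1$.

A vertex survives $h$ rounds of stripping exactly when it is the midpoint of a path with $2h$ edges. This follows by induction on $h$: one round removes at most the two ends of a path, and any path that is present after the round could be extended at both ends before it. At least one half of a path with midpoint $v$ descends from $v$, so we obtain the following two facts.
\begin{itemize}
\item[(a)] Every vertex of $R_k(t)$ has a tall child, and in particular is tall.
\item[(b)] If the root has two tall children, then $1\in R_k(t)$.
\end{itemize}

\subsection{Concentration of the height}
By \cite[Corollary~1.3]{AF}, we have $\E\,\hgt(T_j)=m_j+O(1)$, and for each $a<1/(2e)$ there is a constant $C_a$ such that
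\[
\P\{|\hgt(T_j)-\E\,\hgt(T_j)|\ge x\}\le C_ae^{-ax}\qquad\text{for all } j,x\ge1 .
\]
Since $1/6<1/(2e)$, it follows that
\begin{equation}\label{eq:A}
A:=\sup_{j\ge1}\E\, e^{|\hgt(T_j)-m_j|/6}<\infty .
\end{equation}
Any smaller positive exponent would serve as well as $1/6$.

\section{Proof of Theorem~\ref{thm:main}}

In view of (a) and (b), we want the root to have two tall children, and all tall vertices to have small labels.

\subsection{Survival of the root}

\begin{lem}\label{lem:root}
The probability that the root of $T_n$ has fewer than two tall children is at most $7Ae^{-k/6}$.
\end{lem}

\begin{proof}
Cutting the edge $\{1,2\}$ leaves two trees, rooted at $1$ and at $2$. If both have height at least $h$, then the root of $T_n$ has two tall children. Each of the two trees, relabelled in increasing order, equals any given increasing tree on $[j]$, where $1\le j<n$, with probability
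\[
\binom{n-2}{j-1}\frac{(n-j-1)!}{(n-1)!}=\frac1{n-1}\cdot\frac1{(j-1)!} .
\]
In other words, it is a copy of $T_j$ with $j$ uniform on $[n-1]$. Since $m_n-m_j\le1+3\log(n/j)$, Markov's inequality and \eqref{eq:A} give
\[
\P\{\hgt(T_j)<h\}\le Ae^{(h-m_j)/6}\le Ae^{(1-k)/6}\sqrt{n/j}.
\]
The probability in the lemma is therefore at most
\[
\frac{2Ae^{(1-k)/6}}{n-1}\sum_{j=1}^{n-1}\sqrt{\frac nj}
\le4Ae^{(1-k)/6}\sqrt{\frac n{n-1}}\le7Ae^{-k/6}. \qedhere
\]
\end{proof}

\subsection{Size of the surviving set}
Let $V$ be the largest label of a tall vertex of $T_n$, with $V=1$ if no vertex is tall.

\begin{lem}\label{lem:size}
We have $\P\{V>e^{3k}\}\le Ae^{-k/6}$.
\end{lem}

\begin{proof}
The parent of $v+1$ is $v$ with probability $1/v$, and is otherwise uniform on $[v-1]$, like the parent of $v$. This gives the classical identity $\E\,\hgt(v+1)=\E\,\hgt(v)+1/v$, so $\E\,\hgt(v)\ge\log v$.

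The event $\{V=v\}$ is determined by the subtrees $T_n^{u,\downarrow}$ with $u\ge v$, hence by $\pa(v+1),\dots,\pa(n)$. The depth $\hgt(v)$ is determined by $\pa(2),\dots,\pa(v)$. The two are thus independent, and by Jensen's inequality
\[
\E\,e^{\hgt(V)/6}=\sum_{v=1}^n\P\{V=v\}\,\E\,e^{\hgt(v)/6}\ge\sum_{v=1}^n\P\{V=v\}\,v^{1/6}=\E\,V^{1/6}.
\]
If $V$ is tall then $\hgt(V)+h-1\le\hgt(T_n)$, and otherwise $\hgt(V)=0$. In both cases
\[
\hgt(V)\le2k+|\hgt(T_n)-m_n| .
\]
By \eqref{eq:A} we get $\E\,V^{1/6}\le Ae^{k/3}$, and Markov's inequality finishes the proof.
\end{proof}

Put $K=\lfloor e^{3k}\rfloor$. Call an increasing tree $t$ on $[n]$ \emph{good} if its root has two tall children and all its tall vertices lie in $[K]$. A good tree satisfies $1\in R_k(t)\subseteq[K]$, by (a) and (b), and the two lemmas give
\begin{equation}\label{eq:good}
\P\{T_n\text{ is good}\}\ge1-8Ae^{-k/6}.
\end{equation}
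This is all that is needed when $\e$ is bounded away from $1$. The next lemma covers the remaining values.

\begin{lem}\label{lem:single}
We have $\P\{R_k(T_n)=\{1\}\}\ge\P\{T_n\text{ is good}\}/K!$.
\end{lem}

\begin{proof}
Given a good tree $t$, form an increasing tree $t^*$ by making every tall vertex other than $1$ a child of $1$. The subtrees of non-root vertices can only shrink, so in $t^*$ no vertex other than $1$ has a tall child. Now take two tall children of the root of $t$, and in each of their subtrees pick the tall vertex with the largest label. These two vertices keep their entire subtrees, so they are tall children of $1$ in $t^*$. Hence $R_k(t^*)=\{1\}$, by (a) and (b). Only vertices of $[K]$ change parent, so the map $t\mapsto t^*$ is at most $K!$-to-one. As $T_n$ is uniform, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=6+6\log_2(8A)$. Then $k/6\ge\log(2/\e)+\log(8A)$, so by \eqref{eq:good} the tree $T_n$ is good with probability at least $1-\e/2$. Also $K\le B\e^{-3c}$, where $B=e^32^{3c}$. In particular $K$ is bounded for $\e\ge1/2$, so Lemma~\ref{lem:single} gives an absolute constant $p\in(0,1/2]$ such that $\P\{R_k(T_n)=\{1\}\}\ge p$ whenever $\e\ge1/2$. Set $\gamma=3c+(\log B)/p$.

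If $\e\le1-p$, then $\log(1/\e)\ge p$, so $K\le B\e^{-3c}\le\e^{-\gamma}$, and the event in the theorem holds whenever $T_n$ is good. If $\e>1-p$, we use instead that it holds whenever $R_k(T_n)=\{1\}$, which has probability at least $p>1-\e$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABBBL}
L.~Addario-Berry, A.~Brandenberger, S.~Briend, N.~Broutin and G.~Lugosi.
Leaf stripping on uniform attachment trees.
\emph{Random Structures \& Algorithms}, 2025, doi:10.1002/rsa.70023. arXiv:2410.06481.

\bibitem{AFKLT}
L.~Addario-Berry, C.~Fontaine, R.~Khanfir, L.-R.~Langevin and S.~T\^etu.
Optimal root recovery for uniform attachment trees and $d$-regular growing trees.
arXiv:2411.18614, 2024.

\bibitem{AF}
L.~Addario-Berry and K.~Ford.
Poisson--Dirichlet branching random walks.
\emph{Annals of Applied Probability}, 23(1):283--307, 2013.

\bibitem{BDL}
S.~Bubeck, L.~Devroye and G.~Lugosi.
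Finding Adam in random growing trees.
\emph{Random Structures \& Algorithms}, 50(2):158--172, 2017.

\bibitem{CM}
X.~Chen and H.~Ma.
Atypical decay rates for atypical heights in random recursive trees.
arXiv:2604.20139, 2026.

\bibitem{Haigh}
J.~Haigh.
The recovery of the root of a tree.
\emph{Journal of Applied Probability}, 7(1):79--88, 1970.

\end{thebibliography}

\end{document}
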